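\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\makeatletter\let\c@equation\c@Theorem\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ce}{\check{C}}
\newcommand{\ol}{\overline}
\newcommand{\Km}{\mathrm{K}_0^{\m}}
\newcommand{\G}{\mathrm{G}_0}
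\newcommand{\A}{\mathrm{A}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Mat}{Mat}

\newcommand{\maintheorem}{Let $(R,\m)$ be an excellent local ring which is a
homomorphic image of a regular local ring. Suppose that either
\begin{itemize}
\item[\rm(1)] $\Q\subset R$, or
\item[\rm(2)] $R$ is essentially of finite type over a field, over $\Z$, or
over a complete discrete valuation ring.
\end{itemize}
Then $\ol{\Km(R)_\Q}$, $\ol{\G(R)_\Q}$ and $\ol{\A_*(R)_\Q}$ have the same
finite dimension over $\Q$.}

\begin{document}

\title{A simpler proof of Kurano's finiteness theorem\\
for numerical equivalence on local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
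\maketitle

\begin{abstract}
Kurano proved that the Grothendieck group and the Chow group of a local ring
have finite rank modulo numerical equivalence, provided that the ring is
excellent and contains $\Q$, or is essentially of finite type over a field,
$\Z$ or a complete discrete valuation ring. We give a simpler proof of this
theorem. For rings containing $\Q$, finiteness comes from the descending chain
condition in one Artinian module, and neither resolution of singularities nor
the cohomology of projective varieties is needed. For the other rings we keep
de~Jong's alterations, and replace the intersection theory on them by the
projection formula for vector bundles.
\end{abstract}

\section{Introduction}

Cycles on a smooth projective variety span a finite dimensional space modulo
numerical equivalence, because intersection numbers can be computed in a finite
dimensional cohomology group. Kurano~\cite{K} studied the corresponding
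question for a Noetherian local ring $(R,\m)$. There the intersection numbers
are the Euler characteristics
\[
\chi_\F(M)=\sum_i(-1)^i\ell_R\bigl(H_i(\F\otimes_RM)\bigr),
\]
where $M$ is a finitely generated module and $\F$ is a bounded complex of
finitely generated free modules with homology of finite length. His main
result, Theorem~3.1 in \cite{K}, is the following. A bar denotes the quotient
by numerical equivalence (Definition~\ref{def}).

\medskip
\noindent{\bf Theorem~\ref{main}} (Kurano) {\it\maintheorem}
\medskip

Kurano's proof uses the theorems of Hironaka~\cite{H} and de~Jong~\cite{dJ} to
find a regular alteration whose closed fibre is a simple normal crossing
divisor. It decomposes $\F$ along the components of that divisor in K-theory
with supports, computes the localized Chern characters of the pieces, and then
applies the finiteness theorem for projective varieties. Later papers, such as
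\cite{DK}, \cite{IMW} and \cite{Ma}, quote the result, and we know of no other
proof.

The main point of this note is that case (1) needs none of this geometry.

\medskip
\noindent{\bf Theorem~\ref{zero}} {\it If a Noetherian local ring $R$ contains
$\Q$, then the functions $\chi_\F$ span a finite dimensional $\Q$-vector
space.}
\medskip

After completing $R$, we construct an Artinian $R$-module $T$, elements
$h_\F\in T$ and linear forms $t_M$ on $T$ such that
\[
t_M(rh_\F)=\ol r\,\chi_\F(M)\qquad(r\in R),
\]
where $\ol r$ is the residue class of $r$. This is the trace formula for
multiplication by $r$ on $\F\otimes_RM$. The descending chain condition in $T$
then shows that finitely many modules $M$ detect numerical equivalence. The
proof, in Section~\ref{sec3}, uses only standard facts on local cohomology and
the trace of an operator of finite rank.

Case (2) is proved in Section~\ref{sec4}. Here we follow Kurano in passing to
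the closed fibre of an alteration, and we still rely on de~Jong's theorem and
on $\ell$-adic cohomology (see Remark~\ref{needed}). What remains of the
argument, however, is two applications of the projection formula. Normal
crossings, K-theory with supports on the alteration, localized Chern characters
and Todd classes of normal bundles all drop out. Localized Chern characters are
needed only to compare the three dimensions once one of them is known to be
finite. That comparison, in Section~\ref{sec2}, is Kurano's argument with Adams
operations, which we reproduce.

The forms $t_M$ are modelled on Tate's construction of residues from
traces~\cite{T}; for higher dimensional versions and their relation to
Hochschild homology, see Beilinson~\cite{Be}, Lipman~\cite{L} and
Braunling~\cite{Br}. For smooth proper dg algebras, Euler forms were computed
in Hochschild homology by Shklyarov~\cite{Sh}, and Tabuada~\cite{Tb} proved
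that they have finite rank using periodic theories. In that setting the
homology groups are finite dimensional. Our $T$ usually is not, and we have not
seen the chain condition used in place of finite dimensionality before. For
cones over smooth varieties, the passage to the closed fibre goes back to
Roberts and Srinivas~\cite{RS}, and Ma~\cite[Appendix~A]{Ma} explains it by the
projection formula. Dao and Kurano~\cite[Section~4]{DK} make similar
computations on Grothendieck groups.

\section{Numerical equivalence}\label{sec2}

Let $(R,\m)$ be a Noetherian local ring with residue field $k$. We write
$C^\m(R)$ for the category of bounded complexes of finitely generated free
$R$-modules with homology of finite length, and $\Km(R)$ for its Grothendieck
group modulo quasi-isomorphisms. Let $\G(R)$ be the Grothendieck group of
finitely generated $R$-modules. The numbers $\chi_\F(M)$ extend to a bilinear
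pairing $\chi_\alpha(\beta)$ of $\alpha\in\Km(R)_\Q$ and $\beta\in\G(R)_\Q$.

Whenever the Chow group $\A_*(R)=\bigoplus_i\A_i(R)$ occurs, we assume that $R$
is a homomorphic image of a regular local ring, as is done throughout \cite{K}.
Each $\alpha\in\Km(R)_\Q$ then has a localized Chern character
$\ch(\alpha):\A_*(R)_\Q\to\Q$, whose restriction to $\A_i(R)_\Q$ is denoted by
$\ch_i(\alpha)$. We use two published facts about it.
\begin{itemize}
\item[(a)] There is an isomorphism $\tau:\G(R)_\Q\to\A_*(R)_\Q$ such that
$\chi_\alpha=\ch(\alpha)\circ\tau$ for all $\alpha$ (Riemann--Roch;
\cite[18.2, 18.3, 20.1 and Example~18.3.12]{F}).
\item[(b)] The Adams operation $\psi^2$ on $\Km(R)_\Q$ of Gillet and
Soul\'e~\cite{GS} satisfies $\ch_i(\psi^2\alpha)=2^i\ch_i(\alpha)$
(\cite[Theorem~3.1]{KR}).
\end{itemize}

\begin{Definition}\label{def}
The spaces $\ol{\Km(R)_\Q}$ and $\ol{\G(R)_\Q}$ are the quotients by the left
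and right kernels of the pairing $\chi$. The space $\ol{\A_i(R)_\Q}$ is the
quotient of $\A_i(R)_\Q$ by the common kernel of all $\ch_i(\alpha)$, and
$\ol{\A_*(R)_\Q}=\bigoplus_i\ol{\A_i(R)_\Q}$. We put
$\rho(R)=\dim\ol{\Km(R)_\Q}$.
\end{Definition}

Thus $\rho(R)$ is the dimension of the $\Q$-span of the functions $\chi_\F$.
Equivalently, it is the supremum of the ranks of the finite matrices
$(\chi_{\F_i}(M_j))$.

\begin{Proposition}\label{equal}
If $\rho(R)<\infty$, then $\dim\ol{\G(R)_\Q}=\dim\ol{\A_*(R)_\Q}=\rho(R)$.
\end{Proposition}

\begin{proof}
The common kernel of an $n$-dimensional space of linear forms has codimension
$n$. This gives $\dim\ol{\G(R)_\Q}=\rho(R)$. By (a), the forms $\ch(\alpha)$
make up a subspace $V$ of $\bigoplus_i\Hom(\A_i(R)_\Q,\Q)$ of dimension
$\rho(R)$. By (b), $V$ is stable under the operator that multiplies the $i$-th
summand by $2^i$. These eigenvalues are distinct, so $V$ is the direct sum of
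its projections $V_i=\{\ch_i(\alpha)\}$. Hence
$\sum_i\dim\ol{\A_i(R)_\Q}=\sum_i\dim V_i=\rho(R)$.
\end{proof}

\section{Local rings containing $\Q$}\label{sec3}

\begin{Theorem}\label{zero}
If a Noetherian local ring $R$ contains $\Q$, then $\rho(R)<\infty$.
\end{Theorem}

Completing $\F$ and $M$ does not change $\chi_\F(M)$, so
$\rho(R)\le\rho(\hat R)$. We may therefore assume that $R$ contains a
coefficient field, which we identify with $k$. Write $\ol r\in k$ for the
residue class of $r\in R$.

\begin{Claim}\label{trace}
There are an Artinian $R$-module $T$, an element $h_\F\in T$ for each
$\F\in C^\m(R)$, and a $k$-linear form $t_M:T\to k$ for each finitely generated
$R$-module $M$, such that
\[
t_M(rh_\F)=\ol r\,\chi_\F(M)\qquad\text{for all }r\in R.
\]
\end{Claim}

\begin{proof}[Proof of Theorem~\ref{zero}, granting the claim]
The set $T_M=\{h\in T\mid t_M(Rh)=0\}$ is a submodule of $T$. Since $T$ is
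Artinian, there are $M_1,\dots,M_n$ such that
\[
T_{M_1}\cap\dots\cap T_{M_n}\subseteq T_M\qquad\text{for every }M.
\]
Let $\alpha=\sum a_i[\F_i]$ with $a_i\in\Q$, and put $h=\sum a_ih_{\F_i}$. Then
$t_M(rh)=\ol r\,\chi_\alpha(M)$. As $k$ has characteristic zero, $h$ lies in
$T_M$ exactly when $\chi_\alpha(M)=0$. So if $\chi_\alpha$ vanishes on
$M_1,\dots,M_n$, it vanishes identically. Hence $\rho(R)\le n$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{trace}]
A bimodule will mean a module over $R^e=R\otimes_kR$. An $R$-module is regarded
as a bimodule with equal left and right actions. Fix a free resolution $P\to R$
over $R^e$, of possibly infinite ranks. For a complex $B$ of bimodules put
\[
\HH(B)=H_0(B\otimes_{R^e}P).
\]
This functor sends quasi-isomorphisms to isomorphisms.

Let $x_1,\dots,x_s$ generate $\m$, and let
$\Ce=\bigotimes_j(R\to R_{x_j})$ be the \v Cech complex, in homological degrees
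$0,\dots,-s$. It computes local cohomology, and it has a projection $\Ce\to R$.
Call a module \emph{torsion} if each element is killed by a power of $\m$. If a
complex $Y$ of $R$-modules has torsion homology, then each $Y_{x_j}$ is
acyclic, so $Y\otimes_R\Ce\to Y$ is a quasi-isomorphism.

\medskip
\noindent\emph{Step 1. The module $T=\HH(\Ce)$ is Artinian.}
We have $T=H_0(\Ce\otimes_RX)$, where $X=R\otimes_{R^e}P$ is a complex of free
$R$-modules in nonnegative degrees. Since $P\to R$ is also a free resolution of
right $R$-modules, $P\otimes_Rk$ is a resolution of $k$, and its terms are free
left $R$-modules. Therefore
\[
H_n(k\otimes_RX)=H_n(k\otimes_RP\otimes_Rk)=\Tor_n^R(k,k)
\]
has finite length for every $n$. By d\'evissage, we may replace $k$ here by any
bounded complex with homology of finite length, for instance by the Koszul
complex $K(x_1,\dots,x_s)$.

Put $Y^j=K(x_1,\dots,x_j)\otimes_R\Ce\otimes_RX$. Each $Y^j$ has torsion
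homology, and $Y^s$ is quasi-isomorphic to $K(x_1,\dots,x_s)\otimes_RX$. So all
$H_n(Y^s)$ are Artinian. Suppose that all $H_n(Y^j)$ are Artinian, where $j>0$.
The Koszul long exact sequence maps $H_{n+1}(Y^j)$ onto the kernel of $x_j$ on
$H_n(Y^{j-1})$. Hence the torsion module $H_n(Y^{j-1})$ has a socle of finite
length. It therefore embeds in a finite sum of copies of the injective hull of
$k$, and is Artinian. By descending induction, $T=H_0(Y^0)$ is Artinian.

\medskip
\noindent\emph{Step 2. The form $t_M$.}
Let $\cE=\End_k(M)$, a bimodule under composition with the multiplication
operators. Let $\cI\subseteq\cE$ be the sub-bimodule of maps that vanish on
$\m^nM$ for some $n$. These maps have finite rank, and $\Tr(rf)=\Tr(fr)$ for
$r\in R$ and $f\in\cI$. So the trace is a linear form on $\cI\otimes_{R^e}R$.

For the right action of $R$ we have $H^0_\m(\cE)=\cI$ and $H^j_\m(\cE)=0$ for
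$j>0$. To see the vanishing, write $\cE=\Hom_R(M,J)$, where $J=\Hom_k(R,M)$ is
an injective $R$-module, with $R$ acting on the source. Let $L\to M$ be a
resolution by finitely generated free modules. Then $\Hom_R(L,J)$ is an
injective resolution of $\cE$. Its torsion subcomplex is $\Hom_R(L,H^0_\m(J))$,
which has no higher cohomology because $H^0_\m(J)$ is again injective
\cite[Proposition~2.1.4]{BS}.

Thus $\cI\to\cE\otimes_R\Ce$ is a quasi-isomorphism. Together with the action
map $R\to\cE$, it gives a commutative diagram of complexes of bimodules
\begin{equation}\label{diagram}
\begin{array}{ccccc}
\Ce&\longrightarrow&\cE\otimes_R\Ce&\stackrel{\sim}{\longleftarrow}&\cI\\
\downarrow&&\downarrow&&\|\\
R&\longrightarrow&\cE&\longleftarrow&\cI.
\end{array}
\end{equation}
Using its top row and $P\to R$, define $t_M$ as the composite
\[
T=\HH(\Ce)\longrightarrow\HH(\cE\otimes_R\Ce)\cong\HH(\cI)
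\longrightarrow\cI\otimes_{R^e}R\stackrel{\Tr}{\longrightarrow}k.
\]

\medskip
\noindent\emph{Step 3. The element $h_\F$.}
Put $\F^*=\Hom_R(\F,R)$. For a complex $B$ of bimodules, consider the complex
of matrices with entries in $B$,
\[
\Mat(B)=\F\otimes_RB\otimes_R\F^*\cong B\otimes_{R^e}(\F^*\otimes_k\F),
\]
where the isomorphism carries the usual Koszul signs. This functor preserves
quasi-isomorphisms, and
\[
\Mat(R)=\End_R(\F),\qquad\Mat(\cE)=\End_k(\F\otimes_RM).
\]
Since $\F^*\otimes_k\F$ is a bounded complex of free $R^e$-modules, the
evaluation map $\F^*\otimes_k\F\to R$ lifts to a chain map into $P$. A choice
of lift gives a map
\[
\varepsilon:H_0(\Mat(B))\longrightarrow\HH(B),
\]
natural in $B$. If $B$ is a single bimodule, then $\varepsilon$ followed by
$\HH(B)\to B\otimes_{R^e}R$ is induced by evaluation. It therefore sends a
matrix to the sum of its diagonal entries, those belonging to $\F_i$ being
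taken with the sign $(-1)^i$.

The homology of $\End_R(\F)$ has finite length, so
$\Mat(\Ce)=\End_R(\F)\otimes_R\Ce\to\End_R(\F)$ is a quasi-isomorphism. Let
$u\in H_0(\Mat(\Ce))$ correspond to the identity of $\F$, and put
$h_\F=\varepsilon(u)$.

\medskip
\noindent\emph{Step 4. The trace formula.}
Apply $H_0(\Mat(-))$ to (\ref{diagram}). The top row carries $ru$ to the class
of a cycle $\varphi\in\Mat(\cI)$, which is a chain endomorphism of
$\F\otimes_RM$ of finite rank. The bottom row shows that $\varphi$ is homotopic
to multiplication by $r$. By the naturality of $\varepsilon$,
\[
t_M(rh_\F)=\sum_i(-1)^i\Tr(\varphi\mid\F_i\otimes_RM)
=\sum_i(-1)^i\Tr(r\mid H_i(\F\otimes_RM)).
\]
The second equality holds because the trace of an operator of finite rank is
additive on invariant subspaces and their quotients; apply this to the cycles
and the boundaries. Finally, $r-\ol r$ is nilpotent on each
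$H_i(\F\otimes_RM)$, and length equals dimension over $k$. So the last sum is
$\ol r\,\chi_\F(M)$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\begin{Theorem}\label{main}
\maintheorem
\end{Theorem}

By Proposition~\ref{equal}, we need only show that $\rho(R)<\infty$. In case
(1) this is Theorem~\ref{zero}. In case (2) we use the following two published
results.
\begin{itemize}
\item[(c)] Let $X$ be an integral separated scheme of finite type over a field,
$\Z$ or a complete discrete valuation ring. Then there is a proper surjection
onto $X$ from a regular scheme that is quasi-projective over the base
(de~Jong~\cite[Theorems~4.1, 6.5 and 8.2]{dJ}).
\item[(d)] Let $W$ be a smooth projective scheme over an algebraically closed
field, let $\mathrm K^0(W)$ be its Grothendieck group of vector bundles, and
let $\ell$ be a prime invertible in the field. Then $H^*(W,\Q_\ell)$ is finite
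dimensional, and for $a,b\in\mathrm K^0(W)_\Q$ the number
$\chi(W,ab)=\int_W\ch(a)\ch(b)\td(W)$ can be computed by cup product in it
(\cite[Corollary~15.2.1]{F}, \cite[Chapter~VI]{Mi}). In particular, every
finite matrix $(\chi(W,a_ib_j))$ has rank at most $\dim H^*(W,\Q_\ell)$.
\end{itemize}

For a proper morphism $f$, we write
$f_*[\mathcal G]=\sum_q(-1)^q[R^qf_*\mathcal G]$ for the push-forward on
Grothendieck groups of coherent sheaves.

\begin{Lemma}\label{span}
Let $f:Y\to X$ be a proper surjection of Noetherian schemes, where $Y$ is
regular and has an ample line bundle. Then $\G(X)_\Q$ is spanned by the classes
$f_*[\cV]$ of vector bundles $\cV$ on $Y$.
\end{Lemma}

\begin{proof}
Coherent sheaves on $Y$ have finite resolutions by vector bundles, so it
suffices to show that $f_*:\G(Y)_\Q\to\G(X)_\Q$ is onto. The target is spanned
by the classes $[\cO_S]$ of integral closed subschemes $S\subseteq X$. Choose a
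closed point in the fibre over the generic point of $S$, and let $S'$ be its
reduced closure in $Y$. Then $f_*[\cO_{S'}]$ is a positive multiple of
$[\cO_S]$ plus a combination of classes $[\cO_{S''}]$ with $S''\subsetneq S$.
Noetherian induction finishes the proof.
\end{proof}

Let $R$ be as in case (2). Apply (c) to the irreducible components of an affine
model of finite type, take the disjoint union, and localize. This gives a
projective surjection $\pi:Z\to\Spec R$ with $Z$ regular. Let $Z_k$ be its
closed fibre and $\ol k$ an algebraic closure of $k$. Applying (c) to the
components of $Z_{\ol k}$ gives a surjection $f:W\to Z_{\ol k}$ with $W$ smooth
and projective over $\ol k$. Let $g:W\to Z$ be the induced morphism.

\begin{Claim}\label{fibre}
For each $\F\in C^\m(R)$ there is a class $c_\F\in\mathrm K^0(W)_\Q$ such that
\[
\chi_\F(\pi_*[\cV])=\chi(W,\,c_\F\cdot[g^*\cV])
\]
for all vector bundles $\cV$ on $Z$.
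\end{Claim}

\begin{proof}
The coherent sheaves $\cH_i=H_i(\pi^*\F)$ are supported on $Z_k$, so a power of
$\m$ kills them. Put
\[
e=\sum_{i,j}(-1)^i[\m^j\cH_i/\m^{j+1}\cH_i]\in\G(Z_k).
\]
Tensor $\F$ with the \v Cech complex of $\cV$ for a finite affine cover of $Z$.
The two spectral sequences of this bounded double complex have $E_2$-terms
$H_i(\F\otimes_RH^q(Z,\cV))$ and $H^q(Z,\cH_i\otimes\cV)$, all of finite
length. Taking alternating sums of lengths, and then filtering $\cH_i$ by the
powers of $\m$, we get
\[
\chi_\F(\pi_*[\cV])=\sum_{i,q}(-1)^{i+q}\ell_R\bigl(H^q(Z,\cH_i\otimes\cV)\bigr)
=\chi(Z_k,\,e\cdot[\cV|_{Z_k}]).
\]
The last number is unchanged by extending $k$ to $\ol k$. By Lemma~\ref{span},
the image of $e$ in $\G(Z_{\ol k})_\Q$ is $f_*c_\F$ for some
$c_\F\in\mathrm K^0(W)_\Q$. The projection formula for $f$ gives the claim.
\end{proof}

By Lemma~\ref{span} for $\pi$, the classes $\pi_*[\cV]$ span $\G(R)_\Q$. So
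$\rho(R)$ is the supremum of the ranks of the matrices
$(\chi_{\F_i}(\pi_*[\cV_j]))$. Claim~\ref{fibre} and (d) now give
\[
\rho(R)\le\dim H^*(W,\Q_\ell)<\infty,
\]
which proves Theorem~\ref{main}. \qed

\begin{Remark}
Condition (2) was used only to produce $\pi$. In case (1), Hironaka's
theorem~\cite{H} also produces such a morphism. A reader who grants that
theorem, as \cite{K} does, can omit Section~\ref{sec3}: then
Proposition~\ref{equal}, Lemma~\ref{span} and Claim~\ref{fibre} prove all of
Theorem~\ref{main}.
\end{Remark}

\begin{Remark}\label{needed}
In characteristic $p$, the traces in Claim~\ref{trace} see $\chi_\F(M)$ only
modulo $p$. Some further input such as (d) is to be expected, because
Theorem~\ref{main} implies the finiteness of numerical equivalence on every
smooth projective variety $X$ over an algebraically closed field. We indicate
why; nothing above depends on it.

Let $n=\dim X$, let $h$ and $t$ be hyperplane classes on $X$ and $\mathbb P^n$,
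and let $R$ be the local ring at the vertex of the cone over the Segre
embedding of $Y=X\times\mathbb P^n$. By \cite{RS} and \cite[Section~7]{K},
$\ol{\Km(R)_\Q}$ is the image in $\mathrm{CH}_{\rm num}(Y)_\Q$ of the kernel of
$h+t$ on $\mathrm{CH}(Y)_\Q$. For any cycle $\gamma$ on $X$, the class
$\gamma\sum_{i=0}^n(-h)^it^{n-i}$ lies in this kernel and pushes forward to
$\gamma$. Hence $\dim\mathrm{CH}_{\rm num}(X)_\Q\le\rho(R)$.
\end{Remark}

\end{document}
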